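\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{indentfirst}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]

\begin{document}
\title{\textbf{A short proof of the classification for a mixed order elliptic system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang and Niu which classifies the solutions of the conformally invariant system
\[
-\Delta u=u^{p_1}e^{q_1v},\qquad \Delta^2v=u^{p_2}e^{q_2v},\qquad u>0\quad\text{in }\R^4,
\]
with $0\le p_1<1$, $p_2>0$, $q_1>0$ and $q_2\ge0$. The proof uses no asymptotic formula for the solution and does not compute the total mass. The spheres are moved only once, by means of one elementary estimate in the supremum norm. It also needs fewer hypotheses: it suffices that $u^{p_2}e^{q_2v}$ be integrable, $v=o(|x|^2)$ and $\inf u=0$.
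\end{abstract}

\section{Introduction}

This paper is concerned with the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
-\Delta u&=u^{p_1}e^{q_1v}&&\text{in }\R^4,\\
\Delta^2v&=u^{p_2}e^{q_2v}&&\text{in }\R^4,
\end{aligned}
\right.
\end{equation}
for a positive function $u$ and a real function $v$. Throughout, $0\le p_1<1$, $p_2>0$, $q_1>0$, $q_2\ge0$, and there is a number $\mu>0$ such that
\begin{equation}\label{conf}
2p_1+\mu q_1=6,\qquad 2p_2+\mu q_2=8.
\end{equation}
This is the condition for conformal invariance. It says that $\frac{3-p_1}{q_1}=\frac{4-p_2}{q_2}$ when $q_2>0$, and that $p_2=4$ when $q_2=0$.

The scalar models for \eqref{sys} are
\[
-\Delta u=u^{\frac{n+2}{n-2}}\quad\text{in }\R^n\qquad\text{and}\qquad-\Delta v=e^{v}\quad\text{in }\R^2 .
\]
The positive solutions of the first were found by Gidas, Ni and Nirenberg \cite{GNN} under a decay condition, and by Caffarelli, Gidas and Spruck \cite{CGS} in general. The finite mass solutions of the second were found by Chen and Li \cite{CL}. For the analogues of higher order, which include $\Delta^2v=e^{4v}$ in $\R^4$, see Lin \cite{Lin}, Wei and Xu \cite{WX}, Xu \cite{Xu} and Martinazzi \cite{Mar}.

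Yu \cite{Yu} coupled the two kinds of nonlinearity and treated \eqref{sys} for $(p_1,q_1,p_2,q_2)=(0,3,4,0)$. Related planar systems were studied by Dai and Qin \cite{DQ}, Guo and Peng \cite{GP} and Peng \cite{Peng}. Huang and Niu \cite[Theorem 1.1]{HN} classified the solutions of \eqref{sys} for all the exponents above. They assume
\begin{equation}\label{G}
u^{p_1}e^{q_1v},\ u^{p_2}e^{q_2v}\in L^1(\R^4),\qquad v=o(|x|^2)\ \text{ at infinity},\tag{G}
\end{equation}
together with one of the conditions
\begin{gather}
e^{3v},\ u^4\in L^1(\R^4),\label{H1}\tag{H1}\\
u^\tau\in L^1(\R^4)\ \text{ for some }\tau>\max\{p_2,3p_1\},\qquad v=O(\ln|x|)\ \text{ at infinity}.\label{H2}\tag{H2}
\end{gather}
Other mixed order systems in dimensions three and four were later classified by Dai, Duan and Zhang \cite{DDZ} and by Chen, Dai and Huang \cite{CDH}.

We prove the theorem of Huang and Niu in the following stronger form.

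\begin{thm}\label{main}
Let $(u,v)\in C^2(\R^4)\times C^4(\R^4)$ solve \eqref{sys}, with $u>0$ and exponents as above. Assume that
\begin{equation}\label{A}
u^{p_2}e^{q_2v}\in L^1(\R^4),\qquad v=o(|x|^2)\ \text{ at infinity},\qquad\inf_{\R^4}u=0.\tag{A}
\end{equation}
Then there are $x_0\in\R^4$ and $\eps>0$ such that
\begin{equation}\label{bubble}
u(x)=\frac{C_1}{|x-x_0|^2+\eps^2},\qquad v(x)=\frac{3-p_1}{q_1}\ln\frac{C_2}{|x-x_0|^2+\eps^2},
\end{equation}
where $C_1,C_2>0$ are determined by $\eps$ and the exponents. In particular, this holds under \eqref{G} and \eqref{H1}, and under \eqref{G} and \eqref{H2}.
\end{thm}

The last sentence follows from the rest, because each of \eqref{H1} and \eqref{H2} makes a positive power of $u$ integrable and so forces $\inf u=0$.

Like the earlier proofs, ours uses moving spheres. To compare them, let $\alpha=\frac1{8\pi^2}\int u^{p_2}e^{q_2v}$. The proof in \cite{HN} establishes global upper bounds and the behavior at infinity of $v$, $u$, $\nabla v$ and $\Delta v$. It moves spheres three times, for $\alpha<\mu$, $\alpha>\mu$ and $\alpha=\mu$. The proofs in \cite{DDZ,CDH} work with integral equations, but they too derive the asymptotics first, and then move spheres in two opposite directions to determine the mass. Two observations shorten this scheme.

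The first is to compare $\ln u$, rather than $u$, with its Kelvin transform. Since $p_1<1$, the defect of $\ln u$ in the supremum norm is at most $\frac{q_1}{1-p_1}$ times the defect of $v$. The Cauchy--Schwarz inequality then gives one estimate which both starts the spheres and keeps them moving. Neither the Hopf lemma nor the Hardy--Littlewood--Sobolev inequality is needed. The second is that one inversion reverses the sign of the only term in which $\alpha-\mu$ appears. The same argument therefore covers $\alpha>\mu$, and a short regularity lemma at one point replaces all the asymptotic analysis. The identity $\alpha=\mu$ is never used; it follows afterwards from \eqref{bubble}.

The individual tools are classical. The method of moving spheres and the calculation in Section 5 come from Li and Zhu \cite{LZhu} and Li and Zhang \cite{LZhang}. For the integral form of moving planes and spheres see Chen, Li and Ou \cite{CLO}, Li \cite{Li} and Xu \cite{Xu}; it was applied to mixed order systems in \cite{DQ,GP,DDZ,CDH}. The use of a small exceptional set goes back to Berestycki and Nirenberg \cite{BN}, and taking the supremum of a quotient is the usual device for sublinear operators \cite{Kr}. Trading infinity for a point singularity is an idea from \cite{CGS}. Lemma \ref{rep} condenses arguments of \cite{Lin,Mar,HN,DDZ}, and the use of Jensen's inequality in Lemma \ref{reg} is due to Brezis and Merle \cite{BM}. No result of these works is assumed below.

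Section 2 converts \eqref{sys} into an integral system. Section 3 contains the moving spheres argument, which applies directly when $\alpha\le\mu$ (slow decay). Section 4 reduces the case $\alpha>\mu$ (fast decay) to it. Theorem \ref{main} is deduced in Section 5.

\section{Preliminaries}

We write $B_r$ for the open ball of radius $r$ about the origin, $C$ for positive constants that may change from line to line, and
\[
f=u^{p_1}e^{q_1v},\qquad g=u^{p_2}e^{q_2v},\qquad\alpha=\frac1{8\pi^2}\int_{\R^4}g\,dy .
\]
We shall work with the integral system
\begin{equation}\label{int}
\left\{
\begin{aligned}
u(x)&=\frac1{4\pi^2}\int_{\R^4}\frac{f(y)}{|x-y|^2}\,dy,\\
v(x)&=\frac1{8\pi^2}\int_{\R^4}\ln\frac{1+|y|}{|x-y|}\,g(y)\,dy+\beta\ln|x|+c,
\end{aligned}
\right.
\end{equation}
where $\beta,c\in\R$. The term $\beta\ln|x|$ is included for use in Section 4. A \emph{solution} of \eqref{int} is a pair of continuous functions on $\R^4\setminus\{0\}$, with $u>0$ and $\alpha<\infty$, which satisfies \eqref{int} for all $x\ne0$.

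Since $|x-y|\le(1+|x|)(1+|y|)$ and $|y|\le|x|+|x-y|$, we have
\begin{equation}\label{log}
-\ln(1+|x|)\le\ln\frac{1+|y|}{|x-y|}\le\frac{1+|x|}{|x-y|},
\end{equation}
so the second integral in \eqref{int} converges absolutely. Likewise, the first equation in \eqref{int} implies
\begin{equation}\label{low}
u(x)\ge\frac{\gamma}{(1+|x|)^2},\qquad\text{where}\quad\gamma=\frac1{4\pi^2}\int_{\R^4}\frac{f(y)}{(1+|y|)^2}\,dy\in(0,\infty).
\end{equation}

\begin{lemma}\label{rep}
Under the hypotheses of Theorem \ref{main}, $(u,v)$ solves \eqref{int} with $\beta=0$.
\end{lemma}

\begin{proof}
By the maximum principle, $u$ dominates the Green potential of $f$ in every ball $B_R$. Letting $R\to\infty$, we see that it dominates the Newtonian potential of $f$. The difference is a nonnegative harmonic function, hence a constant, and the constant is zero because $\inf u=0$. This gives the first equation, and with it \eqref{low}.

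Let $k$ be the integral term in the second equation. It is continuous and $\Delta^2k=g$ in the sense of distributions, so $P=v-k$ is biharmonic. By \eqref{log} and the bound $\int_{B_R}|x-y|^{-1}dx\le CR^3$, we have $\int_{B_R}|k|=O(R^4\ln R)$. Hence $\int_{B_R}|P|=o(R^6)$ as $R\to\infty$. The standard interior estimate for biharmonic functions,
\[
\sup_{B_{R/2}}|D^2P|\le CR^{-6}\int_{B_R}|P|\,dx,
\]
now shows that $P=a\cdot x+c$. By \eqref{log} and \eqref{low},
\[
f(x)\ge C^{-1}(1+|x|)^{-2p_1-\alpha q_1}e^{q_1a\cdot x}.
\]
Since $\gamma<\infty$, we must have $a=0$.
\end{proof}

For $\lam>0$ and $x\neq0$ put $x^\lam=\lam^2x/|x|^2$, and define the Kelvin transforms
\[
u_\lam(x)=\frac{\lam^2}{|x|^2}\,u(x^\lam),\qquad v_\lam(x)=v(x^\lam)+\mu\ln\frac{\lam}{|x|}.
\]
The map $(u,v)\mapsto(u_\lam,v_\lam)$ is an involution, and \eqref{conf} gives
\begin{equation}\label{fg}
f_\lam:=u_\lam^{p_1}e^{q_1v_\lam}=\frac{\lam^6}{|x|^6}f(x^\lam),\qquad
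g_\lam:=u_\lam^{p_2}e^{q_2v_\lam}=\frac{\lam^8}{|x|^8}g(x^\lam).
\end{equation}

\begin{lemma}\label{diff}
Let $(u,v)$ solve \eqref{int}. For $0<|x|<\lam$,
\begin{align}
u(x)-u_\lam(x)&=\int_{B_\lam}G_\lam(x,y)(f-f_\lam)(y)\,dy,\label{du}\\
v(x)-v_\lam(x)&=\int_{B_\lam}K_\lam(x,y)(g-g_\lam)(y)\,dy+(\alpha-2\beta-\mu)\ln\frac{\lam}{|x|},\label{dv}
\end{align}
with kernels that satisfy, for $y\in B_\lam\setminus\{x\}$,
\begin{equation}\label{ker}
0<G_\lam(x,y)\le\frac1{4\pi^2|x-y|^2},\qquad0<K_\lam(x,y)\le\frac1{8\pi^2}\ln\frac{2\lam}{|x-y|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=\frac{|x|}{\lam}|x^\lam-y|=\frac{|y|}{\lam}|x-y^\lam|$ and
\[
G_\lam=\frac1{4\pi^2}\Big(\frac1{|x-y|^2}-\frac1{\rho^2}\Big),\qquad K_\lam=\frac1{8\pi^2}\ln\frac{\rho}{|x-y|}.
\]
Evaluating \eqref{int} at $x$ and at $x^\lam$, we get
\[
u-u_\lam=\int_{\R^4}G_\lam f\,dy,\qquad v-v_\lam=\int_{\R^4}K_\lam g\,dy+(\alpha-2\beta-\mu)\ln\frac\lam{|x|}.
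\]
In the integrals over $\R^4\setminus B_\lam$ substitute $y\mapsto y^\lam$. The Jacobian is $(\lam/|y|)^8$, and the pair $(|x-y|,\rho)$ becomes $\frac{\lam}{|y|}(\rho,|x-y|)$. With \eqref{fg}, this gives \eqref{du} and \eqref{dv}. The bounds \eqref{ker} hold because, for $x,y\in B_\lam$,
\[
\rho^2-|x-y|^2=\frac{(\lam^2-|x|^2)(\lam^2-|y|^2)}{\lam^2}>0,\qquad\rho\le\lam+\frac{|x||y|}{\lam}\le2\lam.\qedhere
\]
\end{proof}

\section{Slow decay forces symmetry}

In this section $(u,v)$ is a solution of \eqref{int} such that
\begin{equation}\label{slow}
\alpha-2\beta\le\mu,\qquad u\in L^\infty_{\rm loc}(\R^4),\qquad g\in L^2_{\rm loc}(\R^4).
\end{equation}
Set
\begin{align*}
\Lambda&=\{\lam>0:\ u\le u_\lam\text{ and }v\le v_\lam\text{ in }B_\lam\setminus\{0\}\},\\
E_\lam&=\{x\in B_\lam\setminus\{0\}:\ g(x)>g_\lam(x)\}.
\end{align*}

\begin{lemma}\label{gap}
There is $\delta>0$, depending only on the exponents, such that $\lam\in\Lambda$ whenever $\lam^2\|g\|_{L^2(E_\lam)}<\delta$.
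\end{lemma}

\begin{proof}
We have to show that the two defects
\[
M=\sup_{B_\lam\setminus\{0\}}(\ln u-\ln u_\lam)^+,\qquad N=\sup_{B_\lam\setminus\{0\}}(v-v_\lam)^+
\]
vanish. By \eqref{low}, $u_\lam\ge\gamma(1+\lam)^{-2}$ in $B_\lam\setminus\{0\}$, so $M<\infty$. By \eqref{ker} and scaling, $\|K_\lam(x,\cdot)\|_{L^2(B_\lam)}\le C_0\lam^2$ with an absolute constant $C_0$. The last term of \eqref{dv} is nonpositive, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{N}
N\le C_0\lam^2\|g-g_\lam\|_{L^2(E_\lam)}.
\end{equation}
In particular $N<\infty$, since $0<g-g_\lam<g$ on $E_\lam$.

In $B_\lam\setminus\{0\}$ we have $f_\lam\ge\theta f$, where $\theta=e^{-p_1M-q_1N}\le1$. By \eqref{du}, \eqref{ker} and \eqref{int},
\[
u-u_\lam\le(1-\theta)\int_{B_\lam}G_\lam f\,dy\le(1-\theta)u .
\]
Thus $u_\lam\ge\theta u$, which means that $M\le p_1M+q_1N$. As $p_1<1$, we obtain
\begin{equation}\label{M}
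M\le\frac{q_1}{1-p_1}N .
\end{equation}
Consequently, in $B_\lam\setminus\{0\}$,
\[
g-g_\lam\le(1-e^{-p_2M-q_2N})g\le\kappa Ng,\qquad\kappa=\frac{p_2q_1}{1-p_1}+q_2 .
\]
Now \eqref{N} yields $N\le C_0\kappa\lam^2\|g\|_{L^2(E_\lam)}N$. With $\delta=1/(C_0\kappa)$ it follows that $N=0$, and then $M=0$ by \eqref{M}.
\end{proof}

\begin{pro}\label{sym}
If a solution of \eqref{int} satisfies \eqref{slow}, then $(u_\lam,v_\lam)=(u,v)$ in $\R^4\setminus\{0\}$ for some $\lam>0$.
\end{pro}

\begin{proof}
By Lemma \ref{gap}, $\Lambda$ contains all small $\lam$. By continuity, it is closed in $(0,\infty)$. It is also bounded, because $\lam\in\Lambda$ implies
\[
\int_{B_\lam}g\,dy\le\int_{B_\lam}g_\lam\,dy=\int_{\R^4\setminus B_\lam}g\,dy,
\]
which is false for large $\lam$. So $\Lambda$ has a largest element $\sigma$, and $f\le f_\sigma$ in $B_\sigma\setminus\{0\}$.

Suppose that $f\not\equiv f_\sigma$ there. Then $u<u_\sigma$ everywhere in $B_\sigma\setminus\{0\}$ by \eqref{du}, and hence $g<g_\sigma$ since $p_2>0$. A fixed point $x$ with $|x|\ne\sigma$ therefore lies outside $E_\lam$ for all $\lam$ close to $\sigma$. By dominated convergence, $\|g\|_{L^2(E_\lam)}\to0$ as $\lam\to\sigma$. Lemma \ref{gap} then puts a neighborhood of $\sigma$ in $\Lambda$, contrary to maximality.

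So $f=f_\sigma$ in $B_\sigma\setminus\{0\}$. There we get $u=u_\sigma$ from \eqref{du}, and then $v=v_\sigma$ because $q_1>0$. Both identities extend to $\R^4\setminus\{0\}$ on replacing $x$ by $x^\sigma$.
\end{proof}

\section{Fast decay reduces to slow decay}

When $\alpha>\mu$ we apply Proposition \ref{sym} to the inverted solution. The next lemma provides the regularity needed at the origin.

\begin{lemma}\label{reg}
If $(u,v)$ solves \eqref{int} with $\beta\ge0$, then $u\in L^\infty_{\rm loc}(\R^4)$ and $g\in L^2_{\rm loc}(\R^4)$.
\end{lemma}

\begin{proof}
By continuity, only a neighborhood of the origin matters. Given $s>0$, choose $r\in(0,1)$ so small that $m=\frac{s}{8\pi^2}\int_{B_{2r}}g\,dy<4$. Let $\nu$ be the probability measure on $B_{2r}$ proportional to $g\,dy$. For $0<|x|<r$ we have $\beta\ln|x|\le0$, and by \eqref{log} the region $|y|\ge2r$ makes a bounded contribution to $v(x)$. Jensen's inequality therefore gives
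\[
e^{sv(x)}\le C\exp\Big(\int\ln\frac1{|x-y|^{m}}\,d\nu(y)\Big)\le C\int\frac{d\nu(y)}{|x-y|^m}.
\]
The right side is integrable over $B_r$. Hence $e^{sv}\in L^1_{\rm loc}(\R^4)$ for every $s>0$.

Since $\gamma<\infty$ in \eqref{low}, we have $f\in L^1(B_2)$ and
\begin{equation}\label{loc}
u(x)\le C+\int_{B_2}\frac{f(y)}{|x-y|^2}\,dy\qquad\text{for }0<|x|<1 .
\end{equation}
The kernel $|x|^{-2}$ lies in $L^t_{\rm loc}$ for all $1\le t<2$, and by Minkowski's inequality so does $u$. As $p_1<1$, the function $u^{p_1}$ is locally integrable to some power greater than $2$. By H\"older's inequality the same is true of $f=u^{p_1}e^{q_1v}$. H\"older's inequality in \eqref{loc} now shows that $u$ is bounded in $B_1$. Finally, $g\le Ce^{q_2v}$ in $B_1$, so $g\in L^2(B_1)$.
\end{proof}

\begin{pro}\label{fast}
If $(u,v)$ solves \eqref{int} with $\beta=0$ and $\alpha>\mu$, then $(u_\lam,v_\lam)=(u,v)$ in $\R^4\setminus\{0\}$ for some $\lam>0$.
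\end{pro}

\begin{proof}
Let $(w,z)=(u_1,v_1)$ be the Kelvin transform in the unit sphere, and write $x^*=x/|x|^2$. Evaluate \eqref{int} at $x^*$ and substitute $y\mapsto y^*$. We have \eqref{fg} and
\[
|x^*-y^*|=\frac{|x-y|}{|x||y|},\qquad\frac{1+|y^*|}{|x^*-y^*|}=|x|\,\frac{1+|y|}{|x-y|},\qquad\int_{\R^4}g_1\,dy=\int_{\R^4}g\,dy.
\]
It follows that $(w,z)$ solves \eqref{int} with the same $\alpha$ and with $\beta=\alpha-\mu>0$. For this solution
\[
\alpha-2\beta=2\mu-\alpha<\mu,
\]
so it satisfies \eqref{slow} by Lemma \ref{reg}. Proposition \ref{sym} gives $(w_\sigma,z_\sigma)=(w,z)$ for some $\sigma>0$, that is,
\[
\sigma^{-2}u(x/\sigma^2)=|x|^{-2}u(x^*),\qquad v(x/\sigma^2)-\mu\ln\sigma=v(x^*)-\mu\ln|x| .
\]
Replacing $x$ by $\sigma^2x$, we obtain the assertion with $\lam=1/\sigma$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $b\in\R^4$. The pair $(u(b+\cdot),v(b+\cdot))$ again satisfies \eqref{sys} and \eqref{A}, so it solves \eqref{int} with $\beta=0$ by Lemma \ref{rep}. Apply Proposition \ref{sym} if $\alpha\le\mu$, and Proposition \ref{fast} if $\alpha>\mu$. In either case there is $\lam_b>0$ such that both of the positive $C^2$ functions $h=1/u$ and $h=e^{-2v/\mu}$ satisfy
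\[
h(x)=\frac{|x-b|^2}{\lam_b^2}\,h\Big(b+\frac{\lam_b^2(x-b)}{|x-b|^2}\Big),\qquad x\ne b .
\]
Taylor's formula at $b$ turns this into
\[
h(x)=\frac{h(b)}{\lam_b^2}|x|^2+\Big(\nabla h(b)-\frac{2h(b)}{\lam_b^2}\,b\Big)\cdot x+O(1)\qquad\text{as }|x|\to\infty .
\]
The left side does not involve $b$, so neither do the two coefficients on the right. Thus there are $A>0$ and $x_0\in\R^4$ such that
\[
h(b)=A\lam_b^2,\qquad\nabla h(b)=2A(b-x_0)\qquad\text{for all }b\in\R^4 .
\]
The second identity gives $h(x)=A(|x-x_0|^2+\eps^2)$ with $\eps^2=h(x_0)/A>0$. The first shows that $1/u$ and $e^{-2v/\mu}$ are proportional, so they have the same $x_0$ and $\eps$. Since $\frac\mu2=\frac{3-p_1}{q_1}$, this is \eqref{bubble}.

It remains to identify the constants. For $Q=|x-x_0|^2+\eps^2$ we have $-\Delta Q^{-1}=8\eps^2Q^{-3}$ and $\Delta^2\ln Q=-96\eps^4Q^{-4}$. Hence \eqref{bubble} solves \eqref{sys} exactly when
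\[
C_1^{p_1-1}C_2^{3-p_1}=8\eps^2,\qquad C_1^{p_2}C_2^{4-p_2}=48\mu\eps^4 .
\]
This is a linear system for $(\ln C_1,\ln C_2)$ with determinant $4(p_1-1)-2p_2<0$. So $C_1$ and $C_2$ are determined by $\eps$ and the exponents, and the theorem is proved. \qed

\end{document}
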